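# Extended Moore matrices and MSRD codes: a proof by one descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Peñas characterized the extended Moore matrices that are parity-check matrices of maximum sum-rank distance (MSRD) codes. We prove this characterization by one short induction, using only linear algebra and the Frobenius automorphism. The inductive step lowers the sum-rank weight of a codeword at the cost of one parity check. The same argument gives the exact minimum distance for arbitrary evaluation points.

## 1. The theorem and its history

Let $K=\mathbb F_q$, $L=\mathbb F_{q^m}$ and $[n]=\{1,\dots,n\}$. Partition $[n]$ into *blocks*. The *rank* of $y\in L^n$ on a block $B$ is the dimension of the $K$-span of $\{y_j:j\in B\}$. The *sum-rank weight* $\operatorname{wt}(y)$ is the sum of these ranks. It is at most the Hamming weight, it vanishes only for $y=0$, and it is unchanged when $y$ is multiplied by an element of $L^*$.

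For a linear code $C\subseteq L^n$, let $d(C)$ be the least weight of a nonzero codeword, with the convention $d(\{0\})=n+1$. If $C\neq\{0\}$, some nonzero codeword vanishes in $\dim C-1$ positions. Hence
$$d(C)\le n-\dim C+1. \tag{1}$$
The code is *MSRD* if equality holds.

Call $a,a'\in L^*$ *equivalent* if $a'=c^{q-1}a$ for some $c\in L^*$. Throughout, $a_1,\dots,a_\ell\in L^*$ are pairwise inequivalent. Given $\beta_1,\dots,\beta_{\mu r}\in L$, put $n=\ell\mu r$. The *extended Moore matrix* is the $h\times n$ matrix
$$M_h=\Big(a_i^{(q^k-1)/(q-1)}\,\beta_j^{\,q^k}\Big)_{0\le k<h,\ \ (i,j)\in[\ell]\times[\mu r]}.$$
Split $\beta_1,\dots,\beta_{\mu r}$ into $\mu$ consecutive groups of $r$, and let $H_1,\dots,H_\mu$ be their $K$-spans. Each choice of an $a_i$ and a group gives one block of $r$ columns, so there are $\ell\mu$ blocks.

**Theorem 1** (Martínez-Peñas [1, Theorem 3.12]; Theorem 2 in the arXiv version). *Let $1\le h\le n$. Then $M_h$ is a full-rank parity-check matrix of an MSRD code if and only if, for every $i\in[\mu]$:*

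* **(A)** $\dim_K H_i=r$;
* **(B)** $H_i\cap\sum_{j\in\Gamma}H_j=\{0\}$ *for all* $\Gamma\subseteq[\mu]\setminus\{i\}$ *with* $|\Gamma|\le\min\{h,\mu\}-1$.

This is the main theorem of [1]. All the MSRD and partial MDS (PMDS) codes constructed there come from it.

### Previous proofs

The proof in [1] imports four results:

1. Moore's criterion for the invertibility of a Moore matrix [2].
2. Lam's theorem that the rank of a skew Vandermonde matrix is additive over equivalence classes [3, Theorem 23].
3. The theorem that a code is MSRD exactly when all its blockwise changes of basis over $K$ are MDS [4].
4. The duality theorem for MSRD codes [5].

It rescales $M_h$ to a skew Vandermonde matrix, proves an MDS criterion, and then analyses that criterion under all blockwise changes of basis.

The simplest route I know in the literature replaces items 1 and 2 by the Lam–Leroy bound on the root spaces of a skew polynomial [3, 6]. Gopi and Guruswami [7] give an accessible proof of that bound, after developing division, evaluation and the product rule for skew polynomials. One must still pass from this bound to sum-rank weights, as in item 3.

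The case $\mu=1$ corresponds to linearized Reed–Solomon codes [8]. Neri and Zampella [9] recently recovered these codes within a larger family, using quotients of skew polynomial rings. Liu and Xing [10] relate conditions (A) and (B) to additive codes and use them with ordinary Moore matrices. The extensions in [11] take Theorem 1 as an input.

### What is new

The contribution is the proof in Section 2. It uses none of items 1–4 and does not reprove them along the way. It needs no determinants, skew polynomial rings, changes of basis or intermediate MDS theorem. A single induction on codewords replaces all of these.

The device of normalizing a coordinate, applying an automorphism and subtracting goes back to Dedekind and Artin [12]. An elimination step of the same form appears in Gabidulin's algorithm for solving Moore systems [13], which Hörmann and Bartz extended to several equivalence classes [14]. The observation here is that this step, applied to an arbitrary codeword, strictly lowers its sum-rank weight. Moreover, it yields zero only when the codeword is already a multiple of a $K$-linear dependence among the $\beta_j$.

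## 2. The proof

Number the columns $1,\dots,n$. The columns built from $a_i$ form the $i$th *class*, and we put $\lambda_j=a_i$ when column $j$ is in that class. We use two properties of the matrix: $\lambda_j$ is constant on each block, and the entries $v_{k,j}$ satisfy
$$v_{k+1,j}=\lambda_j\,v_{k,j}^{\,q}. \tag{2}$$
Write
$$s_k(y)=\sum_{j=1}^n v_{k,j}\,y_j,\qquad C_h=\ker M_h=\{y\in L^n: s_0(y)=\dots=s_{h-1}(y)=0\},$$
with $C_0=L^n$.

A *relation* is a nonzero vector $u\in K^n$, supported in a single class, with $s_0(u)=0$. Since its entries lie in $K$, its weight is the number of blocks on which it is nonzero.

**Lemma 2.** *Let $h\ge0$.*

*(a) Every relation lies in $C_h$.*

*(b) If $y\in C_h$ and $0<\operatorname{wt}(y)\le h$, then there is a relation of weight at most $\operatorname{wt}(y)$.*

*Proof.* (a) Let $u$ be a relation supported in class $i$. Since $u_j^q=u_j$, equation (2) gives $s_{k+1}(u)=a_i\,s_k(u)^q$. So every $s_k(u)$ vanishes.

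(b) We use induction on $h$. For $h=0$ there is no such $y$. For $h\geq 1$, scale $y$ so that $y_p=1$ for some $p$, and define $z\in L^n$ by
$$z_j=\big(\lambda_j\,y_j-\lambda_p\,y_j^{\,q}\big)^{1/q}.$$
Here $x\mapsto x^{1/q}$ is the inverse of the Frobenius automorphism of $L$, and is $K$-linear.

*At most one check is lost.* By (2),
$$s_k(z)^q=\sum_j v_{k,j}^{\,q}\big(\lambda_jy_j-\lambda_py_j^{\,q}\big)=s_{k+1}(y)-\lambda_p\,s_k(y)^q .$$
Hence $z\in C_{h-1}$.

*The weight drops.* On a block where $\lambda_j=\lambda$, the entries of $z$ are the images of those of $y$ under the $K$-linear map $x\mapsto(\lambda x-\lambda_px^q)^{1/q}$. So no block gains rank. On the block containing $p$, this map kills $y_p=1$, so that block loses rank. Hence $\operatorname{wt}(z)\le\operatorname{wt}(y)-1\le h-1$.

If $z\ne0$, apply the induction hypothesis to $z$.

If $z=0$, then $\lambda_j=y_j^{\,q-1}\lambda_p$ whenever $y_j\ne0$. Since the $a_i$ are pairwise inequivalent, this forces $\lambda_j=\lambda_p$. Then $y_j^{\,q-1}=1$, so $y_j\in K$. As $s_0(y)=0$, the vector $y$ is itself a relation. ∎

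*Proof of Theorem 1.* We show that each of the following statements is equivalent to the next.

1. $M_h$ has rank $h$ and $C_h$ is MSRD.
2. $C_h$ has no nonzero word of weight at most $h$.
3. There is no relation of weight at most $h$.
4. (A) and (B) hold for all $i$.

Statement 1 implies statement 2 by definition. Conversely, under statement 2 any $h$ columns of $M_h$ are independent, because the weight is at most the Hamming weight. So $\dim C_h=n-h$, and equality holds in (1).

Statements 2 and 3 are equivalent by Lemma 2.

In every class, the top row of $M_h$ is $(\beta_1,\dots,\beta_{\mu r})$. So a relation of weight at most $h$ amounts to a nontrivial $K$-linear dependence among the $\beta_j$ involving at most $\min\{h,\mu\}$ groups. A failure of (A) or (B) gives such a dependence. Conversely, given such a dependence, choose a group $i$ that it involves and sum the terms from that group. If the sum is zero, (A) fails. If it is nonzero, (B) fails, with $\Gamma$ the set of other groups involved. Thus statements 3 and 4 are equivalent. ∎

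## 3. Complements

The proof of Theorem 1 is complete. This section records its scope and recovers the remaining constructions of [1].

### 3.1 The exact distance

Lemma 2 used only recurrence (2), the inequivalence of the $a_i$, and the fact that each block lies within a class. It therefore covers unequal block sizes and different evaluation points in different classes.

**Corollary 3.** *Partition $[n]$ into $\ell$ classes and each class into blocks, in any way. Choose any top row $(v_{0,j})\in L^n$ and define the other rows by (2). Let $d_0$ be the least weight of a relation, with $d_0=\infty$ if there is none. Then, for $0\le h\le n$,*
$$d(C_h)=\min\{h+1,\ d_0\}.$$

*Proof.* Since $\dim C_h\ge n-h$, inequality (1) gives $d(C_h)\le h+1$. Lemma 2(a) gives $d(C_h)\le d_0$. If $d(C_h)\le h$, Lemma 2(b) gives $d_0\le d(C_h)$. ∎

Finiteness of $L$ is also unnecessary. The proofs hold for any field $L$ with an automorphism $\sigma$ and fixed field $K$. Define the matrix by (2), and read $x^q$, $x^{1/q}$ and $x^{q-1}$ as $\sigma(x)$, $\sigma^{-1}(x)$ and $\sigma(x)/x$.

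### 3.2 The generator-matrix form

Theorem 1 is also used with $M_h$ as a generator matrix [11]. The two forms are equivalent by duality [5]. For completeness, here is the standard argument.

Call $A\in K^{n\times h}$ *admissible* if it has rank $h$ and each of its columns is supported in one block. On a block $B$, a vector of rank $e$ is an $L$-combination of $e$ vectors from $K^B$, and of no fewer. Also, the vectors of $K^B$ orthogonal to it form a space of dimension $|B|-e$. Consequently:

* a column $y$ has weight at most $h$ if and only if $y\in AL^h$ for some admissible $A$;
* a row $c$ has weight at most $n-h$ if and only if $cA=0$ for some admissible $A$.

By the first point, $d(C_h)>h$ if and only if the square matrix $M_hA$ is invertible for every admissible $A$. By the second, this holds if and only if $\operatorname{wt}(xM_h)>n-h$ for every nonzero row $x\in L^h$. The last condition says that $M_h$ generates an $h$-dimensional MSRD code.

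### 3.3 The explicit families

The families of [1, Section 4] follow by the field-reduction argument given there. Put $Q=q^r$ and $t=\min\{h,\mu\}$, where $1\le h\le(q-1)\mu r$.

**Corollary 4** ([1]). *Suppose there is a $\rho\times\mu$ matrix over $\mathbb F_Q$ in which any $t$ columns are independent. Then there is a linear MSRD code over $L=\mathbb F_{Q^\rho}$, with base field $\mathbb F_q$, having codimension $h$ and $(q-1)\mu$ blocks of length $r$.*

*Proof.* Identify the columns $\mathbb F_Q$-linearly with elements $\gamma_1,\dots,\gamma_\mu\in L$. Let the $i$th group of evaluation points be a $K$-basis of $H_i=\gamma_i\mathbb F_Q$. Then (A) and (B) hold.

Take $a_i=\omega^{i-1}$ for $i\in[q-1]$, where $\omega$ generates $L^*$. These represent the $q-1$ cosets of the subgroup of $(q-1)$th powers, so they are pairwise inequivalent. Apply Theorem 1. ∎

Parity-check matrices of the following classical codes give the six families of [1], each with field size $Q^\rho$. In the table, $e$ is a positive integer.

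| Code over $\mathbb F_Q$ | Length $\mu$ | Number of checks $\rho$ |
|---|---|---|
| Extended Reed–Solomon | $Q+1$ | $t$ |
| Hamming, for $h=2$ | $(Q^\rho-1)/(Q-1)$ | any $\rho\ge2$ |
| Primitive BCH | $Q^e-1$ | $\le 1+e\lceil(1-1/Q)(t-1)\rceil$ |
| Hermitian, $Q$ a square | $Q^{3/2}$ | $h+(Q-\sqrt Q)/2$ |
| Suzuki, $Q=2^{2e+1}$ | $Q^2$ | $h+2^e(Q-1)$ |
| García–Stichtenoth, $Q$ a square | $Q^{e/2}(\sqrt Q-1)$ | $\le h+Q^{e/2}$ |

As in [1], the last three rows assume $\mu\ge h+2\mathfrak g$, where $\mathfrak g$ is the genus of the curve. Under this assumption, a curve with more than $\mu$ rational points gives a code of length $\mu$, codimension at most $h+\mathfrak g$ and Hamming distance at least $h+1$ [15, Corollary 2.2.3].

Finally, the PMDS codes of [1] come from the construction of [4], which encodes each block with an $r$-dimensional MDS code over $K$. Keeping any $r$ coordinates of each encoded block amounts to multiplying the original block by an invertible matrix over $K$. This preserves the dimension $n-h$ and all sum-rank weights. Every such restriction therefore has Hamming distance at least $h+1$ and is MDS, which is the PMDS property.
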